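\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bl}{{\pmb\lambda}}
\newcommand{\bmu}{{\pmb\mu}}
\newcommand{\LL}{\langle\!\langle}
\newcommand{\RR}{\rangle\!\rangle}

\begin{document}

\title[Existence of the multi-Macdonald polynomials]
{A short proof of the existence of the multi-Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gonz\'alez and Lapointe that the
multi-Macdonald polynomials exist and factor into ordinary Macdonald
polynomials. The orthogonality is obtained by completing the square in the
exponent of the reproducing kernel, and the triangularity by multiplying
leading monomials. All the alphabets are treated at once, without using the
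case of two alphabets. The norm and the Cauchy identity come out of the same
computation.
\end{abstract}

\keywords{Macdonald polynomials, multi-symmetric functions}

\maketitle

\section{Introduction}

Fix $n\geq 1$ and $n$ infinite alphabets $x^{(k)}=x^{(k)}_1,x^{(k)}_2,\dots$,
where $1\leq k\leq n$. We write $X^{(k)}=x^{(k)}_1+x^{(k)}_2+\cdots$ and
$S_k=X^{(1)}+\cdots+X^{(k)}$. To a multi-partition, that is, a sequence
$\bl=(\lambda^{(1)},\dots,\lambda^{(n)})$ of partitions, we attach the functions
\[
m_\bl=\prod_{k=1}^n m_{\lambda^{(k)}}[X^{(k)}]
\qquad\text{and}\qquad
p_\bl=\prod_{k=1}^n p_{\lambda^{(k)}}[S_k]
\]
(the notation is recalled in Section~\ref{SecDef}). Both families are bases of
the ring of multi-symmetric functions over $\mathbb Q(q,t)$. This ring carries
the scalar product
\begin{equation}\label{scalar}
\LL p_\bl,p_\bmu\RR=\delta_{\bl\bmu}\;z_{\lambda^{(n)}}(q,t)
\prod_{k=1}^{n-1}q^{(n-k)|\lambda^{(k)}|}\,z_{\lambda^{(k)}} .
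\end{equation}
Multi-partitions are ordered by dominance: $\bmu\leq\bl$ means that
\begin{equation}\label{dominance}
\sum_{i<k}|\mu^{(i)}|+\mu^{(k)}_1+\cdots+\mu^{(k)}_j\;\leq\;
\sum_{i<k}|\lambda^{(i)}|+\lambda^{(k)}_1+\cdots+\lambda^{(k)}_j
\qquad\text{for all $k,j$.}
\end{equation}
Our subject is the main theorem of \cite{GL}, which defines the
multi-Macdonald polynomials.

\begin{theorem}[Gonz\'alez--Lapointe]\label{main}
The ring of multi-symmetric functions has exactly one basis $\{P_\bl\}$ with
the following two properties:
\begin{enumerate}
\item[1)] $P_\bl-m_\bl$ is a linear combination of the $m_\bmu$ with $\bmu<\bl$;
\item[2)] $\LL P_\bl,P_\bmu\RR=0$ whenever $\bl\neq\bmu$.
\end{enumerate}
\end{theorem}

As in \cite{GL}, the existence is established through a product formula. Put
\[
t_k=q^{n-k}t,\qquad q_1=q,\qquad q_k=q\,t_k\quad(k\geq2),\qquad
B_k=\sum_{j=k}^n q^{j-k}\,\frac{1-t_j}{1-t_k}\,X^{(j)} .
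\]
We have $B_n=X^{(n)}$ and $B_k=X^{(k)}+\frac{q(1-t_{k+1})}{1-t_k}B_{k+1}$, so
$B_k$ is the alphabet called $A_{n-k}$ in \cite{GL}.

\begin{proposition}[Gonz\'alez--Lapointe]\label{factor}
Properties 1) and 2) hold for the products of Macdonald polynomials
\begin{equation}\label{product}
P_\bl=\prod_{k=1}^n P^{(q_k,t_k)}_{\lambda^{(k)}}[B_k].
\end{equation}
\end{proposition}

Formula \eqref{product} was discovered for $n=2$ by Blondeau-Fournier, Lapointe
and Mathieu \cite{BLM}, who showed that two scalar products agree by comparing
adjoint operators. The only proof we know for general $n$ is that of \cite{GL}.
It extends the lemma of \cite{BLM} by induction on $n$, and then obtains the
triangularity by a second induction, in which successive monomial expansions
lead to a fourfold sum. A factorization of a similar kind holds for generic
wreath Macdonald polynomials (see \cite[Section~4]{OS}), but it will play no
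role here.

The proof in Section~\ref{SecProof} dispenses with the lemma of \cite{BLM} and
with both inductions. We work with the kernel of \eqref{scalar}, which appears
in \cite{GL} only after the theorem has been proved. It is the plethystic
exponential of a bilinear form with an $n\times n$ matrix
$(w_{\max(i,j)})$, and a telescoping sum shows that the alphabets $B_k$
diagonalize this form. For the triangularity, we view \eqref{dominance} as an
order on individual monomials. Since this order respects products, only one
factor of \eqref{product} has to be examined. Both devices are classical: the
first is the passage to Jacobi coordinates in mechanics, and the second is the
usual leading-term argument. The statements and the formula \eqref{product} are
those of \cite{BLM,GL}, and only the shorter route to them is new.

Like \cite{BLM,GL}, we take the ordinary Macdonald polynomials as our starting
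point. The standard proof of their existence is recalled in the appendix, so
that Theorem~\ref{main} is proved here from first principles.

\section{Basic definitions}\label{SecDef}

Our notation follows \cite{Mac}. Thus $m_\lambda$, $p_\lambda$ and $h_r$ are
the monomial, power-sum and complete symmetric functions, and $\leq$ is the
dominance order on partitions of the same size. If $\lambda$ has $n_i$ parts
equal to $i$, then
\[
z_\lambda=\prod_{i\geq1} i^{n_i}n_i!\qquad\text{and}\qquad
z_\lambda(q,t)=z_\lambda\prod_{i=1}^{\ell(\lambda)}
\frac{1-q^{\lambda_i}}{1-t^{\lambda_i}} .
\]

Given an expression $E$ in $q$, $t$ and the variables, $p_r[E]$ is obtained by
raising all of these letters to the power $r$. The map $f\mapsto f[E]$ is the
$\mathbb Q(q,t)$-algebra homomorphism that sends $p_r$ to $p_r[E]$. The
plethystic exponential
\[
\Omega[E]=\exp\sum_{r\geq1}\frac{p_r[E]}{r}
=\sum_\lambda\frac{p_\lambda[E]}{z_\lambda}=\sum_{r\geq 0}h_r[E]
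\]
satisfies $\Omega[E+F]=\Omega[E]\,\Omega[F]$.

\begin{theorem}[{Macdonald \cite[VI, (4.7)]{Mac}}]\label{macdonald}
There are symmetric functions
$P^{(q,t)}_\lambda\in m_\lambda+\sum_{\mu<\lambda}\mathbb Q(q,t)\,m_\mu$
that are pairwise orthogonal for the scalar product
$\langle p_\lambda,p_\mu\rangle=\delta_{\lambda\mu}z_\lambda(q,t)$.
\end{theorem}

We will test orthogonality with the usual kernel criterion. For either of our
two scalar products, let $K=\sum_a p_a(x)p_a(y)/\langle p_a,p_a\rangle$, where
$y$ is a second copy of the variables. If $\{f_a\}$ is a homogeneous basis with
Gram matrix $G$, then $K=\sum_{a,b}(G^{-1})_{ab}f_a(x)f_b(y)$. Indeed, in each
degree this sum is unchanged by a change of basis $f\mapsto Mf$,
$G\mapsto MGM^{T}$, and it equals $K$ for the power sums. Consequently,
\begin{equation}\label{criterion}
K=\sum_a b_a\,f_a(x)f_a(y)
\quad\Longleftrightarrow\quad
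\langle f_a,f_{a'}\rangle=\delta_{aa'}\,b_a^{-1}\ \text{ for all }a,a'.
\end{equation}
In particular, with $X=x_1+x_2+\cdots$ and $Y=y_1+y_2+\cdots$,
Theorem~\ref{macdonald} gives the Cauchy identity
\begin{equation}\label{cauchy}
\Omega\Bigl[\frac{1-t}{1-q}XY\Bigr]
=\sum_\lambda b_\lambda(q,t)\,P^{(q,t)}_\lambda[X]\,P^{(q,t)}_\lambda[Y],
\qquad
b_\lambda(q,t)=\langle P^{(q,t)}_\lambda,P^{(q,t)}_\lambda\rangle^{-1}.
\end{equation}
Since $q_k$ and $t_k$ are algebraically independent monomials, we may replace
$(q,t)$ by $(q_k,t_k)$ in $P^{(q,t)}_\lambda$ and in \eqref{cauchy}.

\section{Proof of Proposition~\ref{factor} and Theorem~\ref{main}}\label{SecProof}

Let $Y^{(k)}$, $S'_k$ and $B'_k$ be the copies of $X^{(k)}$, $S_k$ and $B_k$ in
the variables $y$. Set $c_k=q^{k-n}$ for $k<n$, and $c_n=(1-t)/(1-q)$. By
\eqref{scalar}, the kernel of $\LL\cdot,\cdot\RR$ is
\begin{equation}\label{kernel}
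K=\prod_{k=1}^n\sum_\lambda\frac{p_\lambda[c_kS_kS'_k]}{z_\lambda}
=\Omega\Bigl[\sum_{k=1}^n c_kS_kS'_k\Bigr].
\end{equation}
The first lemma completes the square in this exponent.

\begin{lemma}\label{square}
With $d_k=q^{k-n}(1-t_k)/(1-q_k)$, we have
\[
\sum_{k=1}^n c_kS_kS'_k=\sum_{k=1}^n d_kB_kB'_k .
\]
\end{lemma}

\begin{proof}
Let $w_k=c_k+\cdots+c_n=q^{k-n}(1-t_k)/(1-q)$. Then
$B_k=\sum_{j\geq k}(w_j/w_k)X^{(j)}$. Moreover $d_1/w_1^2=1/w_1$, while for
$k\geq2$
\[
\frac{d_k}{w_k^2}=\frac{q^{n-k}(1-q)^2}{(1-t_k)(1-qt_k)}
=\frac1{w_k}-\frac1{w_{k-1}} .
\]
For $i\leq j$, the coefficient of $X^{(i)}Y^{(j)}$ is $c_j+\cdots+c_n=w_j$ on
the left, and $w_iw_j\sum_{k\leq i}d_k/w_k^2=w_iw_j/w_i=w_j$ on the right. The
case $i>j$ is symmetric.
\end{proof}

Next, list the variables $x^{(k)}_j$ in the lexicographic order of the pairs
$(k,j)$. For a monomial $u$, let $\deg_{k,j}u$ be its total degree in
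$x^{(k)}_j$ and all the earlier variables. Write $u\preceq v$ if
$\deg_{k,j}u\leq\deg_{k,j}v$ for all $k,j$. These degrees determine the
monomial, so $\preceq$ is a partial order. We say that $f$ has \emph{leading
monomial} $v$ if $v$ has coefficient $1$ in $f$ and every monomial $u$ of $f$
satisfies $u\preceq v$. Each $\deg_{k,j}$ is additive, so $u\preceq v$ and
$u'\preceq v'$ imply $uu'\preceq vv'$, with equality only if $u=v$ and $u'=v'$.
Hence \emph{leading monomials multiply}.

\begin{lemma}\label{leading}
The function $P^{(q_k,t_k)}_\lambda[B_k]$ has leading monomial
$v=\prod_j(x^{(k)}_j)^{\lambda_j}$.
\end{lemma}

\begin{proof}
Let $f=P^{(q_k,t_k)}_\lambda$, and expand $f$ in the union of $x^{(k)}$ and an
auxiliary alphabet $z$:
\[
f(x^{(k)},z)=\sum_\alpha (x^{(k)})^\alpha f_\alpha(z).
\]
Here $f_\alpha$ is symmetric and homogeneous of degree $|\lambda|-|\alpha|$,
and $f_\lambda=1$. Only the $m_\mu$ with $\mu\leq\lambda$ occur in $f$, so
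$f_\alpha\neq0$ forces
$\alpha_1+\cdots+\alpha_j\leq\lambda_1+\cdots+\lambda_j$ for all $j$.

Write $B_k=X^{(k)}+Z$, where $Z$ involves only the later alphabets. The
substitution $p_r(z)\mapsto p_r[Z]$ gives
$f[B_k]=\sum_\alpha(x^{(k)})^\alpha f_\alpha[Z]$. Thus $v$ has coefficient $1$.
For any monomial $u$ of $f[B_k]$, the degree $\deg_{i,j}u$ is $0$ if $i<k$, at
most $\lambda_1+\cdots+\lambda_j$ if $i=k$, and at most $|\lambda|$ if $i>k$.
These three bounds are the values of $\deg_{i,j}v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{factor}]
By Lemma~\ref{leading}, the product $P_\bl$ has leading monomial
$x^\bl=\prod_{k,j}(x^{(k)}_j)^{\lambda^{(k)}_j}$. The coefficient of $m_\bmu$
in $P_\bl$ is that of $x^\bmu$, and the relation $x^\bmu\preceq x^\bl$ is
precisely \eqref{dominance}. This proves 1), and shows that the $P_\bl$ form a
homogeneous basis.

By \eqref{kernel} and Lemma~\ref{square}, $K=\prod_k\Omega[d_kB_kB'_k]$. Expand
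the $k$th factor by \eqref{cauchy}, with parameters $(q_k,t_k)$ and alphabets
$q^{k-n}B_k$ and $B'_k$. We obtain
\begin{equation}\label{expansion}
K=\sum_\bl b_\bl\,P_\bl(x)P_\bl(y),\qquad
b_\bl=\prod_{k=1}^n q^{(k-n)|\lambda^{(k)}|}\,b_{\lambda^{(k)}}(q_k,t_k),
\end{equation}
and 2) follows from \eqref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Only the uniqueness remains, and it is the usual Gram--Schmidt argument. If
$\{Q_\bl\}$ is another such basis with $Q_\bl\neq P_\bl$ for some $\bl$, choose
$\bl$ minimal. By 1), $Q_\bl-P_\bl$ lies in the span of the $P_\bmu=Q_\bmu$
with $\bmu<\bl$. By 2), it is orthogonal to each of them. Since
$\LL P_\bmu,P_\bmu\RR=b_\bmu^{-1}\neq0$, it vanishes, a contradiction.
\end{proof}

\section{Norm and kernel}

Equation \eqref{expansion} is the Cauchy identity of \cite[Section~4.3]{GL}.
Together with \eqref{criterion}, it also gives the norm found in
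\cite[Section~4.2]{GL}.

\begin{corollary}
For every multi-partition $\bl$,
\[
\LL P_\bl,P_\bl\RR=\prod_{k=1}^n q^{(n-k)|\lambda^{(k)}|}\,
b_{\lambda^{(k)}}(q_k,t_k)^{-1}.
\]
\end{corollary}

\noindent
The factors are explicit: by \cite[VI, (6.19)]{Mac},
\[
b_\lambda(q,t)=\prod_{s\in\lambda}
\frac{1-q^{a(s)}t^{l(s)+1}}{1-q^{a(s)+1}t^{l(s)}},
\]
where $a(s)$ and $l(s)$ are the arm and the leg of the cell $s$. This
evaluation was not needed above.

\appendix

\section{Proof of Theorem~\ref{macdonald}}

The following is Macdonald's argument \cite[VI.3--4]{Mac}, with his operator
written in the plethystic form of Garsia and Haiman \cite{GH} (see also
\cite[Section~2]{OS}). For a symmetric function $f$, let $Df$ be the constant
term in the single variable $z$ of
\[
f\bigl[X+(q-1)/z\bigr]\;\Omega\bigl[(1-t^{-1})zX\bigr].
\]
The operator $D$ preserves the degree. Applying it in the variables $x$ to
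$\Pi=\Omega[\frac{1-t}{1-q}XY]$ gives
\[
D\,\Pi=\Pi\,\sum_{r\geq0}t^{-r}\,h_r[(t-1)X]\,h_r[(t-1)Y],
\]
which is symmetric in $x$ and $y$. The coefficient of $p_\lambda(x)p_\mu(y)$ in
$D\,\Pi$ is
$\langle Dp_\mu,p_\lambda\rangle/\bigl(z_\lambda(q,t)z_\mu(q,t)\bigr)$, so $D$
is self-adjoint.

Now fix a degree $d$ and restrict to $N\geq d$ variables. Partial fractions give
\[
\Omega\bigl[(1-t^{-1})zX\bigr]=\prod_{i=1}^N\frac{1-zx_i/t}{1-zx_i}
=t^{-N}+(1-t^{-1})\sum_{i=1}^N\frac{R_i}{1-zx_i},
\qquad R_i=\prod_{j\neq i}\frac{x_i-x_j/t}{x_i-x_j}.
\]
For a polynomial $g$, the constant term of $g(1/z)/(1-zx_i)$ is $g(x_i)$. Hence
\[
Df=t^{-N}f+(1-t^{-1})\sum_{i=1}^N R_i\,f(x_1,\dots,qx_i,\dots,x_N).
\]
Expand $R_i$ as a power series in the ratios $x_b/x_a$ with $a<b$. Its constant
term is $t^{1-i}$. Multiplying by such a ratio strictly lowers a Laurent
monomial in the order $\preceq$ (for one alphabet), and $m_\lambda$ has leading
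monomial $x^\lambda$. Therefore, for $|\lambda|=d$,
\[
Dm_\lambda\in\varepsilon_\lambda m_\lambda+\sum_{\mu<\lambda}\mathbb Q(q,t)\,m_\mu,
\qquad
\varepsilon_\lambda=t^{-N}+(1-t^{-1})\sum_{i=1}^N q^{\lambda_i}t^{1-i}.
\]
The $\varepsilon_\lambda$ are distinct, so $D-\varepsilon_\lambda$ is invertible
on the span of the $m_\mu$ with $\mu<\lambda$. Thus $D$ has an eigenvector
$P^{(q,t)}_\lambda$ of the required form, with eigenvalue
$\varepsilon_\lambda$. These eigenvectors are pairwise orthogonal because $D$
is self-adjoint and different degrees are orthogonal. \qed

\end{document}
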